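\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}

\title{Reducing the Dependence on Connectivity\\ in Node-Weighted Planar Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study node-weighted survivable network design (SNDP) with maximum requirement $k$. For element-connectivity, Chekuri, Ene and Vakilian obtained approximation ratios of $10k$ in planar graphs and $O(k)$ in proper minor-closed families. We improve these to $4\kappa$ and $O(\kappa)$, where $\kappa\le k$ bounds the number of paths of one pair that can share a node of positive weight. In the standard form of element-connectivity, where only terminals may be shared, $\kappa=1$. There we obtain a $4$-approximation in planar graphs and an $O(1)$-approximation in minor-closed families for every $k$, answering a question of Chekuri and Rukkanchanunt for this problem. The ratio for vertex-connectivity in these families drops from $O(k^4\log n)$ to $O(k^3\log n)$. For planar edge-connectivity our ratio is $4k$, and for single-source requirements we also give an $O(k^\eps\log^2 n)$-approximation for every fixed $\eps>0$.
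\end{abstract}

\section{Introduction}

Survivable network design asks for a cheap network that keeps specified pairs of nodes connected after failures. An instance of SNDP has an undirected graph $G=(V,E)$ on $n$ nodes and an integer requirement $r(st)$ for each pair of nodes. A subgraph is feasible if it contains $r(st)$ disjoint $s$--$t$ paths for every pair. We write $k$ for the largest requirement, and call a node a \emph{terminal} if it has a positive requirement.

The paths are edge-disjoint in EC-SNDP and internally vertex-disjoint in VC-SNDP. In Elem-SNDP the terminals, and possibly other nodes, are declared \emph{reliable}, and the paths of a pair may share nothing but reliable nodes. Declaring every node reliable gives EC-SNDP. Declaring only the terminals reliable gives the usual definition of element-connectivity \cite{JMVW,FJW}, which we call \emph{standard} Elem-SNDP.

\medskip\noindent\textbf{Node weights:}
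With weights on edges, EC-SNDP and Elem-SNDP have $2$-approximations \cite{Jain,FJW,CVV}. Weights on nodes make both harder. Steiner tree then contains Set Cover \cite{KR}. Nutov \cite{Nutov} gave an $O(k\log n)$-approximation for EC-SNDP, and showed that even a single pair with a large requirement encodes the Densest Subgraph problem.

Planarity removes the first of these obstacles. Demaine, Hajiaghayi and Klein \cite{DHK} gave constant ratios for $k=1$, and Chekuri, Ene and Vakilian \cite{CEV} gave ratios $10k$ for Elem-SNDP in planar graphs and $O(k)$ in proper minor-closed families. To our knowledge these are the best previous bounds for general $k$. Whether a constant is possible in planar graphs is asked in \cite{CEV}, and in \cite[Problem 2]{CR} for both EC-SNDP and standard Elem-SNDP.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
&\multicolumn{2}{c}{\bf Planar}&\multicolumn{2}{c}{\bf Minor-closed}\\
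&\cite{CEV}&Here&\cite{CEV}&Here\\
\midrule
Standard Elem-SNDP&$10k$&$4$&$O(k)$&$O(1)$\\
Elem-SNDP, EC-SNDP&$10k$&$4\kappa\le 4k$&$O(k)$&$O(\kappa)$\\
Single-source EC-SNDP&$10k$&$O(k^\eps\log^2n)$&$O(k)$&$O(\kappa)$\\
VC-SNDP&$O(k^4\log n)$&$O(k^3\log n)$&$O(k^4\log n)$&$O(k^3\log n)$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios with node weights.}
\end{table}

\subsection{Our Results}

For a non-terminal $v$, let $\kappa_v=1$ if $v$ is non-reliable and $\kappa_v=\min\{k,\lfloor\deg(v)/2\rfloor\}$ otherwise. Let $\kappa$ be the maximum of $1$ and the values $\kappa_v$ over non-terminals of positive weight.

\begin{theorem}\label{thm:main}
Node-weighted Elem-SNDP has a $4\kappa$-approximation in planar graphs, and an $O(\kappa)$-approximation in every proper minor-closed family, with a constant depending only on the family. In particular, for standard Elem-SNDP the ratios are $4$ and $O(1)$.
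\end{theorem}

The reduction of Chuzhoy and Khanna \cite{CK} produces instances with $\kappa=1$. This gives the following bound, which matches theirs for edge weights.

\begin{corollary}\label{cor:vc}
Node-weighted VC-SNDP has a randomized $O(k^3\log n)$-approximation in every proper minor-closed family.
\end{corollary}

For EC-SNDP, $\kappa$ can equal $k$. Our second theorem goes below a linear bound for \emph{single-source} instances, in which every positive requirement involves a fixed root. Requirements of the form $r(st)=\min\{r(s),r(t)\}$ are included: take a root of maximum requirement and use the transitivity of edge-connectivity.

\begin{theorem}\label{thm:rooted}
For every fixed $\eps>0$, node-weighted single-source EC-SNDP in planar graphs has a polynomial-time $O(k^\eps\log^2 n)$-approximation. For a single pair the ratio is $O(k^\eps)$.
\end{theorem}

These results do not settle EC-SNDP. With arbitrary pairs our ratio is still linear in $k$, and the single-source bound improves on $4k$ only when $k$ exceeds a power of $\log n$.

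\subsection{Overview of Technical Ideas and Contribution}

The factor $k$ in \cite{CEV} comes from raising connectivity one unit at a time. We instead apply Jain's iterative rounding \cite{Jain} to an LP with one variable per node. The difficulty is that a node, unlike an edge, can lie on the boundary of many disjoint tight sets. A token count in the style of \cite{BKN,NRS,CR} loses tokens only at nodes that touch three or more of the regions around one member of a laminar family. Euler's formula limits this loss, and we find a variable of value at least $1/4$.

That count fails in a family containing every $K_{3,m}$. For such families we let the LP also pay for a node edge by edge, as in the reduction of Zhao, Nagamochi and Ibaraki \cite{ZNI}. By duality, the LP then uses a node variable only when the node touches many disjoint tight sets. Such nodes are rare in a minor-free graph.

For Theorem~\ref{thm:rooted} we raise connectivity by many units at once. In a planar flow, the paths through any node are consecutive. A typical block of consecutive paths therefore consists of nodes common to the whole block, joined by cheap and narrower flows. This gives a recursive greedy algorithm for one pair, in the spirit of \cite{Charikar}. For many terminals we merge groups by spiders, following \cite{KR,Nutov}, except that each leg is now a flow. A fractional stable matching between the paths of an optimal solution shows that a cheap spider exists.

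\medskip\noindent\textbf{Other related work:}
For planar Steiner forest ($k=1$), the ratios $3$ \cite{Mold} and $2.4$ \cite{BY} remain better than ours. Those analyses, like \cite{DHK,CEV}, apply Euler's formula to a graph with contracted components. For standard Elem-SNDP in any graph, the reduction in \cite{ZNI} gives a ratio equal to the maximum degree of a weighted node; see \cite{CR}.

\medskip\noindent\textbf{Organization:}
Section~\ref{sec:prelim} describes the extreme points of our LPs. Sections~\ref{sec:planar} and~\ref{sec:minor} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:rooted} proves Theorem~\ref{thm:rooted}, and Section~\ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Parallel edges are allowed. We identify a solution with its node set, write $w$ for the weights, and fix an optimal solution $O$ of weight $\OPT$. Terminals lie in every solution, so we may give them weight zero. The set of nodes bought so far is denoted by $X$ and always contains all nodes of weight zero.

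Until Section~\ref{sec:rooted}, we subdivide each edge by a non-reliable node of weight zero, called a \emph{port}. This preserves planarity and, for $h\ge4$, the absence of a $K_h$ minor. Paths are now element-disjoint exactly when they share only reliable nodes.

\begin{lemma}\label{lem:euler}
Consider $p\ge2$ disjoint connected sets in a planar graph, and some nodes outside them. If node $v$ has neighbors in at least $g_v$ of the sets, then $\sum_v\max\{g_v-2,0\}\le 2p-4$.
\end{lemma}
\begin{proof}
Contract the sets and keep the $q$ nodes with $g_v\ge3$. If $q>0$, the simple bipartite planar graph between the sets and these nodes has at most $2(p+q)-4$ edges.
\end{proof}

Let $\Gamma$ be a graph with node capacities, infinite at the terminals. A \emph{separation} is a map $\chi:V(\Gamma)\to\{-1,0,1\}$ such that no edge joins values $1$ and $-1$, and every node of the \emph{boundary} $B(\chi)=\chi^{-1}(0)$ has finite capacity. Separations are the bisets of \cite{FJW,CVV,CEV} in different notation. Let $f(\chi)$ be the largest $r(st)$ with $\chi(s)=1$ and $\chi(t)=-1$, or $0$ if there is no such pair. By the max-flow min-cut theorem, every pair can route $r(st)$ units of flow if and only if
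\begin{equation}\label{eq:cut}
\operatorname{cap}(B(\chi))\ge f(\chi)\quad\text{for all separations }\chi.
\end{equation}

\begin{definition}[Capacity LP]
A capacity LP has variables $x\ge0$, some with upper bound $1$. Each node has capacity $1$, $\infty$, $x_i$, or $1-x_i$, the last only when $x_i$ is bounded. The LP minimizes a non-negative cost $c\cdot x$ subject to \eqref{eq:cut}. We write $a_\chi$ for the coefficient vector of $x$ in the constraint of $\chi$.
\end{definition}

Minimum cuts give a separation oracle, so an optimal extreme point can be found in polynomial time.

The negation $-\chi$ and the pointwise minimum $\chi\wedge\chi'$ and maximum $\chi\vee\chi'$ are separations. Every node lies in as many of $B(\chi\wedge\chi'),B(\chi\vee\chi')$ as of $B(\chi),B(\chi')$. The function $f$ depends only on the set of terminals of value $1$, and it is symmetric and skew-supermodular on these sets \cite{Jain}. That is, after replacing $\chi'$ by $-\chi'$ if necessary,
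\[
f(\chi)+f(\chi')\le f(\chi\wedge\chi')+f(\chi\vee\chi').
\]
In that case, if $\chi$ and $\chi'$ are tight then so are $\chi\wedge\chi'$ and $\chi\vee\chi'$, and $a_\chi+a_{\chi'}=a_{\chi\wedge\chi'}+a_{\chi\vee\chi'}$.

The next lemma is the usual uncrossing, carried out on a dual solution.

\begin{lemma}\label{lem:uncross}
Let $x\ne0$ be an optimal extreme point of a capacity LP with all coordinates below $1$. Let $U$ be its support and let $\eta>0$. There are a set $\mathcal S$ of tight separations and numbers $\pi_\chi>0$ for $\chi\in\mathcal S$ such that:
\begin{enumerate}
\item[(i)] the restrictions of the vectors $a_\chi$ to $U$ are nonzero and span $\mathbb R^U$;
\item[(ii)] any $\chi,\chi'\in\mathcal S$ satisfy $\chi\le\chi'$, $\chi'\le\chi$, or $\chi\le-\chi'$;
\item[(iii)] $\sum_\chi\pi_\chi a_\chi(i)$ is at least $c_i-\eta$ for $i\in U$, and is at most $c_i+\eta$ for every variable $i$ that has no negative coefficient in \eqref{eq:cut}.
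\end{enumerate}
\end{lemma}
\begin{proof}
Consider the cone generated by the tight vectors $a_\chi$ and the unit vectors $e_i$, $i\notin U$. It is full-dimensional because $x$ is extreme, and it contains $c$ because $x$ is optimal. Choose $c'$ in the cone, within $\eta$ of $c$ in every coordinate, whose restriction to $U$ avoids the finitely many proper subspaces spanned by restricted vectors $a_\chi$. Write $c'=\sum\pi_\chi a_\chi+\sum_{i\notin U}\mu_ie_i$ with $\pi,\mu\ge0$.

Keeping $\sum\pi_\chi a_\chi$ and $\sum\pi_\chi$ fixed, choose $\pi$ on the tight separations to maximize $\sum_\chi\pi_\chi(\sum_v\chi(v))^2$. Suppose that $\chi,\chi'$ are in the support of $\pi$ and that $\chi$ is comparable with neither $\chi'$ nor $-\chi'$. Negation changes neither $a_{\chi'}$ nor the objective, so we may assume that $\chi\wedge\chi'$ and $\chi\vee\chi'$ are tight. Moving equal amounts of weight from $\chi,\chi'$ to these two increases the objective by strict convexity, a contradiction.

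Now negate members of the support so that one fixed terminal always has value $-1$. This excludes $-\chi'\le\chi$ and gives (ii). Finally drop the members whose restricted vector is zero. The choice of $c'$ gives (i) and (iii).
\end{proof}

\noindent\textbf{Cores.}
Let $\Gamma_x$ be the subgraph induced by the nodes of positive capacity, and let $N(\cdot)$ denote neighborhoods in $\Gamma_x$. For $\chi\in\mathcal S$ we have $f(\chi)>0$ by (i). Take a pair $st$ attaining $f(\chi)$ with $\chi(s)=1$. The \emph{core} $K$ of $\chi$ is the component of $s$ in $\Gamma_x-B(\chi)$. The \emph{exterior} $\bar K$ is the component of $t$.

\begin{lemma}\label{lem:core}
We have $N(K)=N(\bar K)=B(\chi)\cap V(\Gamma_x)$. Any two cores are nested, or are disjoint and non-adjacent.
\end{lemma}
\begin{proof}
The set $N(K)\subseteq B(\chi)$ separates $s$ from $t$ in $\Gamma_x$, so its capacity is at least $r(st)=\operatorname{cap}(B(\chi))$. It therefore contains every boundary node of positive capacity. The same holds for $N(\bar K)$.

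If $\chi\le\chi'$ or $\chi\le-\chi'$, the core of $\chi$ avoids $B(\chi')$. It then lies in one component of $\Gamma_x-B(\chi')$, which is either the core of $\chi'$ or is disjoint from and non-adjacent to that core.
\end{proof}

The restriction of $a_\chi$ to $U$ thus depends only on $K$, and we call it $a_K$. By tightness, $a_K\cdot x$ is an integer. If several separations have the same core, we fix one of their exteriors.

\medskip\noindent\textbf{The tree of a family of cores.}
Order a nonempty family of cores by inclusion and add $V(\Gamma_x)$ as the root. The root has empty neighborhood and no exterior. The smallest member containing a node $v$ \emph{owns} $v$. For a member $K$, let $\deg_K(v)$ be the number of children $C$ with $v\in N(C)$, plus one if $v\in N(K)$.

\begin{proposition}\label{prop:deg}
If $\deg_K(v)>0$, then $v\in N(K)$ or $K$ owns $v$. Moreover, the children of $K$ and its exterior are disjoint connected sets that avoid $v$, and $v$ has neighbors in $\deg_K(v)$ of them.
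\end{proposition}
\begin{proof}
We have $v\in K\cup N(K)$, so $v\notin\bar K$. Since children are pairwise non-adjacent, $v$ lies in no child. The rest follows from $N(K)=N(\bar K)$.
\end{proof}

\section{Algorithm for Planar Graphs}\label{sec:planar}

\subsection{Iterative Rounding}

Define a capacity LP as follows. A node of $X$ has capacity $\infty$ if it is reliable and $1$ otherwise. A node $v\notin X$ has capacity $y_v$, at cost $w(v)y_v$, with $y_v\le1$ if $v$ is non-reliable. Let $\LP(X)$ be the optimal value.

\begin{lemma}\label{lem:lp}
We have $\LP(X)\le\kappa\,\OPT$. If every node outside $X$ is reliable and $X$ gives each pair connectivity at least $r(st)-D$, then $\LP(X)\le D\,\OPT$.
\end{lemma}
\begin{proof}
The $r(st)$ simple paths of a pair in $O$ use a non-terminal $v$ at most $\kappa_v$ times. Hence setting $y_v=\kappa_v$ on $O\setminus X$ is feasible.

For the second claim set $y_v=D$ on $O\setminus X$. A boundary that meets $O\setminus X$ gains at least $D$. Any other boundary already has the capacity that it has in the solution $X\cup O$.
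\end{proof}

The algorithm rests on the following property, proved in Section~\ref{sec:count}.

\begin{theorem}\label{thm:quarter}
If $G$ is planar, every nonzero optimal extreme point $y$ of this LP has a coordinate $y_v\ge1/4$.
\end{theorem}

The algorithm computes an optimal extreme point $y$. If $y=0$, then $X$ is a solution by the integrality of flows. Otherwise it adds a node $v$ with $y_v\ge1/4$ to $X$ and repeats. The new capacity of $v$ is at least $y_v$, so the other coordinates of $y$ remain feasible. Thus $\LP(X)$ drops by at least $w(v)/4$.

Started from any $X$, the algorithm therefore adds weight at most $4\,\LP(X)$. With Lemma~\ref{lem:lp}, this proves the planar part of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:quarter}}\label{sec:count}

Suppose that $0<y_v<1/4$ for all $v$ in the support $U$. By Lemma~\ref{lem:uncross} there are $|U|$ cores whose vectors $a_K$ are linearly independent. Consider their tree, and write $y(A)$ for $\sum_{v\in A\cap U}y_v$. Give each member $K$, including the root, the following integer number of tokens:
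\[
t(K)=2\Big(y(N(K))-\sum_{C\text{ child of }K}y(N(C))\Big)+|\{v\in U: K\text{ owns }v\}|.
\]
The first terms telescope, so $\sum_Kt(K)=|U|$.

\begin{lemma}\label{lem:tokens}
If $K$ has $j$ children, then $t(K)\ge 2-j$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:deg}, a node $v\in U$ contributes to $t(K)$ only in two cases. Writing $g=\deg_K(v)$, its contribution is
\[
1-2gy_v\ \text{ if $K$ owns $v$},\qquad 2(2-g)y_v\ \text{ if }v\in N(K).
\]
In both cases the contribution is positive for $g\le1$, non-negative for $g=2$, and strictly greater than $-(g-2)/2$ for $g\ge3$.

If $j=0$, then $y(N(K))$ is a positive integer, so $t(K)\ge2$.

If $j=1$, let $C$ be the child. Every node has $g\le2$. The sets $N(K)\cap U$ and $N(C)\cap U$ differ, by linear independence or because $K$ is the root. A node in their symmetric difference has $g=1$. Thus $t(K)>0$, and so $t(K)\ge1$.

If $j\ge2$, apply Lemma~\ref{lem:euler} to the children and the exterior, which are at most $j+1$ sets. It gives $\sum_v\max\{\deg_K(v)-2,0\}\le2(j-1)$. Either no node has $g\ge3$ and $t(K)\ge0$, or $t(K)>-(j-1)$. Since $t(K)$ is an integer, both cases give $t(K)\ge2-j$.
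\end{proof}

The tree has $|U|+1$ members and $|U|$ edges. Summing Lemma~\ref{lem:tokens} gives $|U|\ge2(|U|+1)-|U|$, a contradiction. \qed

\section{Algorithm for Minor-Closed Families}\label{sec:minor}

Fix $h\ge4$ such that the family excludes $K_h$. There is an integer $c_h$ such that every simple $K_h$-minor-free graph has at most $c_h$ times as many edges as nodes \cite{Kos}. Put $\Lambda=8c_h+4$ and $\gamma=36c_h+14$.

\subsection{A Lifted Relaxation}

Nodes of $X$ keep their capacities. Each $v\notin X$ has only ports as neighbors, and we replace it by a gadget with three parts:
\begin{itemize}
\item a node $v'$, adjacent to all ports of $v$, with capacity $y_v$ at cost $\Lambda w(v)y_v$;
\item a node $v''$, with capacity $\infty$ if $v$ is reliable and $1-y_v$ otherwise (in which case $y_v\le1$);
\item for each port $p$ of $v$, a \emph{spoke} node adjacent only to $p$ and $v''$, with capacity $z_{vp}$ at cost $w(v)z_{vp}$.
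\end{itemize}
This defines a capacity LP. As in Lemma~\ref{lem:lp}, setting $y_v=\kappa_v$ on $O\setminus X$ shows that its value is at most $\Lambda\kappa\,\OPT$.

\begin{theorem}\label{thm:lifted}
Every nonzero optimal extreme point of the lifted LP has a coordinate of value at least $1/\gamma$.
\end{theorem}

We repeatedly add to $X$ a node $v$ whose gadget has such a coordinate. The gadget of a non-reliable node carries at most one unit of flow, so $v$ can carry any flow that its gadget carried. The LP value therefore drops by at least $w(v)/\gamma$. When the optimal extreme point is zero, no gadget carries flow and $X$ is a solution. The total weight is at most $\gamma\Lambda\kappa\,\OPT$, which completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:vc}]
Chuzhoy and Khanna \cite{CK} construct $O(k^3\log n)$ random instances of Elem-SNDP on $G$ in which every reliable node is a terminal of the original instance. Each VC-SNDP solution is feasible for all of them. With high probability, any union of solutions to them is a VC-SNDP solution. Each instance has $\kappa=1$, so Theorem~\ref{thm:main} applies with a constant ratio.
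\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifted}}

The excluded minor is used only in the following lemma.

\begin{lemma}\label{lem:laminar}
In a $K_h$-minor-free graph, consider a laminar family of connected sets with at most $L$ minimal members, and a node set $Y$. Suppose that each $v\in Y$ has neighbors in $d_v$ pairwise disjoint members. Then $\sum_{v\in Y}(d_v-1)\le2c_h(L+|Y|)$.
\end{lemma}
\begin{proof}
Mark the nodes of $Y$ and one node of each minimal member. We grow disjoint connected pieces, one from each marked node. Process the members from small to large. For a member $K$, start a piece at each unassigned marked node of $K$. Then attach the other unassigned nodes of $K$ to adjacent pieces inside $K$, which is possible because $K$ is connected. At the end, each remaining node of $Y$ forms its own piece.

Every node of a member $K$ lies in a piece whose marked node is in $K$. At least $d_v-1$ of the members given for $v$ avoid $v$. They yield $d_v-1$ distinct pieces adjacent to the piece of $v$. Contract the pieces and sum the degrees in the resulting simple minor.
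\end{proof}

Suppose now that all coordinates of the extreme point $x=(y,z)$ are below $1/\gamma$. Apply Lemma~\ref{lem:uncross} with $\eta$ sufficiently small, and take the tree of all the cores. Let $L$ be its number of leaves. Let $Y=\{v:y_v>0\}$, and let $Z$ be the set of spokes of positive capacity. For $v\in Y$, let $d_v$ be the number of minimal cores among those with $v'\in N(K)$. Put $\Delta=\sum_{v\in Y}d_v$.

\begin{lemma}\label{lem:ends}
$\Delta\le(4c_h+1)L$.
\end{lemma}
\begin{proof}
Fix $v\in Y$ and choose a port of $v$ in each of its $d_v$ minimal cores. Next consider the maximal separations among those in $\mathcal S$ with $v'$ on the boundary. Their cores are disjoint by Lemma~\ref{lem:uncross}(ii), so there are at most $d_v$ of them. Choose a port of $v$ in the exterior of each.

If $y_v$ has a positive coefficient in $a_\chi$, then $v'\in B(\chi)$ and $v''\notin B(\chi)$. One chosen port has $\chi=1$ and another has $\chi=-1$. The path between them through $v''$ must meet $B(\chi)$, so the spoke of a chosen port lies in $B(\chi)$. Multiplying by $\pi_\chi$ and using Lemma~\ref{lem:uncross}(iii), we obtain
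\[
\Lambda w(v)-\eta\le2d_v(w(v)+\eta).
\]
Since $w(v)>0$ and $\eta$ is small, $d_v\ge4c_h+1$.

Map each core to the subdivided graph $G$ by deleting its spokes and replacing each $u'$ or $u''$ by $u$. The images are connected, and nested cores have nested images. Disjoint cores have disjoint images: a core containing $u''$ also contains a port of $u$, which is adjacent to $u'$. Lemma~\ref{lem:laminar} now gives $4c_h|Y|\le\Delta-|Y|\le2c_h(L+|Y|)$. Hence $|Y|\le L$ and $\Delta\le(4c_h+1)L$.
\end{proof}

For $v\in Y$, if $v''\in N(K)$ then both $K$ and $\bar K$ contain a port of $v$, and so $v'\in N(K)$. This has two consequences. Every $a_K$ is a $0$--$1$ vector, and at most $d_v$ cores are minimal among those with $v''\in N(K)$.

Call a core $K$ with a single child $C$ \emph{special} if $v'$ or $v''$, for some $v\in Y$, lies in exactly one of $N(K)$ and $N(C)$. Then $K$ either owns that node or is minimal among the cores having it in their neighborhood. So there are at most $\sum_{v\in Y}2(d_v+1)\le4\Delta$ special cores. Let $M$ be the number of non-special cores $K$ with a single child $C$ and $a_K\ne a_C$. Fewer than $L$ cores have two or more children. Since the vectors $a_K$ span $\mathbb R^U$,
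\begin{equation}\label{eq:rank}
|Z|\le2L+4\Delta+M.
\end{equation}

Let each spoke $\sigma\in Z$ give $2-\deg_K(\sigma)$ tokens to its owner $K$ and to every $K$ with $\sigma\in N(K)$. A spoke has two neighbors, so these amounts are non-negative by Proposition~\ref{prop:deg}. They sum to $2$: a core with $\sigma\in N(K)$ accounts for $+1$ at itself and $-1$ at its parent, and the owner accounts for $2$.

For a leaf $K$, the number $a_K\cdot x$ is a positive integer, so $a_K$ has more than $\gamma$ ones. Over all leaves, at most $\Delta$ of these ones belong to $Y$, and every other one brings a token. For each of the $M$ cores above, $a_K-a_C$ is nonzero, is supported on spokes, and has an integer inner product with $x$. It therefore involves at least two spokes, each of which brings a token. Thus
\[
2|Z|\ge\gamma L-\Delta+2M.
\]
With \eqref{eq:rank} and Lemma~\ref{lem:ends}, this gives $\gamma L\le4L+9\Delta\le(36c_h+13)L$, a contradiction. \qed

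\section{Algorithm for Single-Source EC-SNDP}\label{sec:rooted}

In this section $G$ is planar and its edges are not subdivided.

\subsection{The Single-Pair Problem}

We solve a directed version, since it will be applied to residual networks. With each edge replaced by two opposite arcs, it gives the single-pair claim of Theorem~\ref{thm:rooted}.

\begin{theorem}\label{thm:pair}
Fix $i\ge1$. The input is a planar digraph $H$ with integer arc capacities and node weights, a source $a$ and at most two sinks, all of weight zero, and a demand $Q$ given in unary. Consider the problem of finding a minimum-weight node set $F$ such that $H[F]$ carries $Q$ units from $a$ to the sinks. It has a polynomial-time $O(Q^{1/i})$-approximation.
\end{theorem}

The proof uses the familiar non-crossing decomposition of a planar flow.

\begin{lemma}\label{lem:interval}
An acyclic integral $a$--$t$ flow in a planar digraph decomposes into unit paths that can be ordered cyclically so that the paths through each node are consecutive.
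\end{lemma}
\begin{proof}
Replace each arc by one parallel copy per unit of flow. At each node other than $a$ and $t$, repeatedly pair an incoming and an outgoing copy that are consecutive among the unpaired copies. Draw the pairs as disjoint chords of a small disc around the node. By acyclicity this produces simple $a$--$t$ paths. They are drawn as internally disjoint curves on the sphere, and we order them around $a$. Two paths that avoid a node form a closed curve that avoids its disc. All paths through the node lie on one side of this curve, so they are consecutive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $F^*$ be optimal. For $i=1$, compute a minimum-cost integral flow that pays $w(v)$ for each unit through $v$, and buy the nodes it uses. The cost is at most $Qw(F^*)$.

Suppose that level $i$ has ratio $\alpha Q^{1/i}$. At level $i+1$ we maintain a set $F$, whose nodes count as having weight zero, and an integral flow of value $Q-D$ in $H[F]$. While $D>0$, put
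\[
D'=\lceil D/2\rceil,\qquad W=\lceil (D')^{i/(i+1)}\rceil\le D'.
\]
The residual digraph is planar. For every ordered pair $(u,v)$, run level $i$ in it to send $W$ units from $u$ to $v$, treating $u$ and $v$ as free. Give $(u,v)$ length equal to the weight returned plus $w(v)$, or $\infty$ if the flow is impossible. Buy everything on a shortest path from $a$ to a sink. Every cut between $a$ and that sink separates some consecutive pair of the path, so we can augment by $W$.

To bound the length, note that $F\cup F^*$ supports $D$ further units, and hence $D'$ units to a single sink $t$. Decompose such a flow by Lemma~\ref{lem:interval}. Form $\lfloor D'/W\rfloor\ge D'/(2W)$ disjoint blocks of $W$ consecutive paths. Call a node \emph{full} for a block if it lies on all paths of the block, and \emph{partial} if it lies on some but not all. A node is partial for at most two blocks. So for some block the partial nodes have weight at most $4Ww(F^*)/D'$.

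By acyclicity, the full nodes $a=u_0,\dots,u_m=t$ of this block appear in the same order on all its paths. The subpaths from $u_j$ to $u_{j+1}$ form a flow of value $W$. Their inner nodes are partial, and these node sets are disjoint for different $j$. The sequence $u_0,\dots,u_m$ therefore has length at most
\[
w(F^*)+\alpha W^{1/i}\cdot\frac{4Ww(F^*)}{D'}\le(1+16\alpha)w(F^*).
\]
Halving $D$ takes $O(D^{1/(i+1)})$ augmentations, so there are $O(Q^{1/(i+1)})$ in total. Each makes $O(|V(H)|^2)$ calls to level $i$.
\end{proof}

\subsection{Augmentation Framework}

Let $\rho$ be the root and write $r(s)=r(s\rho)$. Let $d_X(S)$ be the number of edges of $G[X]$ with exactly one end in $S$, and let $\lambda_X(s)$ be the edge-connectivity of $s$ and $\rho$ in $G[X]$. The \emph{deficiency} of $s$ is $r(s)-\lambda_X(s)$. Suppose that every deficiency is at most $D$, and set
\[
\beta=3\cdot2^{10},\qquad J=\lfloor\log_{4/3}n\rfloor+1,\qquad \tau_0=\Big\lfloor\frac D{40\beta}\Big\rfloor,\qquad \delta=\Big\lfloor\frac{\tau_0}{2J}\Big\rfloor .
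\]

\begin{lemma}\label{lem:phase}
If $\delta\ge1$, then at cost $O(D^\eps\log n)\OPT$ we can raise by $\delta$ the connectivity of every terminal whose deficiency exceeds $D/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Start with $D=k$. While $\delta\ge1$ we have $\delta=\Omega(D/\log n)$, so $O(\log n)$ applications of Lemma~\ref{lem:phase} allow us to halve $D$. The costs form a geometric series with sum $O(k^\eps\log^2n)\OPT$. Once $\delta=0$ we have $D=O(\log n)$. The algorithm of Section~\ref{sec:planar} then finishes at cost $4D\,\OPT$, by Lemma~\ref{lem:lp}.
\end{proof}

It remains to prove Lemma~\ref{lem:phase}. For each terminal $s$ with deficiency above $D/2$, let $\ell_s$ be the initial value of $\lambda_X(s)$. Our goal is to reach $\lambda_X(s)\ge\ell_s+\delta$. Call a set $S$ \emph{$\tau$-critical for $s$} if
\[
s\in S,\qquad\rho\notin S,\qquad d_X(S)<\ell_s+\tau.
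\]

We work in at most $J$ rounds and keep the terminals in \emph{groups}, initially singletons. A \emph{margin} $\tau$ starts at $\tau_0$ and falls to $\tau'=\tau-\delta$ in each round, so always $\tau'\ge\delta$. The invariant is that each group has a node lying in every $\tau$-critical set of every member.

A round begins by discarding terminals one at a time. We discard $s$ if it has reached its goal. We also discard $s$ if another member $s'$ of its group has $\ell_{s'}\ge\ell_s$ and lies in every $\tau$-critical set of $s$. This is safe: a cut that later violates the goal of $s$ is $\tau$-critical now, so it also violates the goal of $s'$. Order the remaining members of a group as $s_1,\dots,s_p$ by non-decreasing $\ell$.

\begin{lemma}\label{lem:prefix}
Every $\tau$-critical set of $s_j$ contains $s_1,\dots,s_j$.
\end{lemma}
\begin{proof}
Suppose that $S$ is $\tau$-critical for $s_j$ and avoids $s_i$, where $i<j$. As $s_i$ was not discarded, it has a $\tau$-critical set $S'$ avoiding $s_j$. The sets $S\setminus S'\ni s_j$ and $S'\setminus S\ni s_i$ avoid the common node of the group, so they are not $\tau$-critical for these terminals. This contradicts the posimodular inequality $d_X(S\setminus S')+d_X(S'\setminus S)\le d_X(S)+d_X(S')$.
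\end{proof}

We name the group by its \emph{anchor} $a=s_1$. For $S\not\ni\rho$ put
\[
b_a(S)=\sum_{i:\,s_i\in S}(\ell_{s_i}-\ell_{s_{i-1}}),\qquad\text{where }\ell_{s_0}=0.
\]
If $s_j$ is the last member in $S$, then $b_a(S)\le\ell_{s_j}\le d_X(S)$. Hence $G[X]$ has an integral flow that sends $\ell_{s_i}-\ell_{s_{i-1}}$ units from each $s_i$ to $\rho$. Let $H_a$ be the residual digraph of this flow in all of $G$. It is planar. For $X'\supseteq X$ and $S\not\ni\rho$, the arcs of $H_a[X']$ leaving $S$ have total capacity $d_{X'}(S)-b_a(S)$.

\begin{definition}[Leg]
A leg from $a$ to a node $v$ is a set $F\ni v$ such that $H_a[X\cup F]$ carries $\tau'$ units from $a$ to $\{v,\rho\}$. The set $\{a\}$ counts as a leg from $a$ to itself.
\end{definition}

\begin{lemma}\label{lem:leg}
A set $F\ni v$ is a leg from $a$ to $v$ if and only if, after $F$ is bought, $v$ lies in every $\tau'$-critical set of every member of the group.
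\end{lemma}
\begin{proof}
Let $X'=X\cup F$. A set $S$ that is $\tau'$-critical for $s_j$ afterwards was $\tau$-critical before. By Lemma~\ref{lem:prefix}, it contains $a$ and has $b_a(S)\ge\ell_{s_j}$, so $d_{X'}(S)-b_a(S)<\tau'$. Conversely, a set containing $a$ and avoiding $\rho$ with $d_{X'}(S)-b_a(S)<\tau'$ is $\tau'$-critical for its last member. Now apply the max-flow min-cut theorem.
\end{proof}

A \emph{spider} consists of a center $v$ and legs to $v$ from distinct groups. It must have at least two legs, or at least one if $v=\rho$. Its cost is $w(v)$ plus the sum of $w(F\setminus\{v\})$ over its legs, with nodes of $X$ counted as free. By Lemma~\ref{lem:leg}, buying a spider lets us merge its groups and keep the invariant at margin $\tau'$. If $v=\rho$, its groups reach their goal and are removed.

\begin{lemma}\label{lem:spider}
Among any $\nu\ge1$ groups there is a spider of cost $O(\OPT/\nu)$ per leg.
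\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Suppose that a round has $\nu$ groups. Using Theorem~\ref{thm:pair} with $i=\lceil1/\eps\rceil$, compute an $O(D^\eps)$-approximate leg from each anchor to each node $v$, whenever a leg exists, treating $X\cup\{v\}$ as free. From these legs, repeatedly choose a spider of least cost per leg among the unused groups. It can be found by sorting the legs at each center. Stop when at least $\nu/2$ groups are used, and buy the chosen spiders.

By Lemma~\ref{lem:spider}, each chosen spider costs $O(D^\eps\OPT/\nu)$ per leg, so the round costs $O(D^\eps)\OPT$. At most $3\nu/4$ groups remain. After $J$ rounds none remain.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spider}}

Put $D'=\lceil D/2\rceil$. If $S$ contains $a$, avoids $\rho$ and has last member $s_j$, then
\[
d_{X\cup O}(S)\ge r(s_j)\ge\ell_{s_j}+D'\ge b_a(S)+D'.
\]
So $H_a[X\cup O]$ contains $D'$ simple paths from $a$ to $\rho$ that together respect its capacities. We call them the \emph{strands} of $a$. Attach a new pendant node to each anchor and let its strands start there. The graph remains planar.

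Strands of different groups may overlap heavily. We shorten them using the following theorem.

\begin{theorem}[Aharoni and Fleiner \cite{AF}]\label{thm:af}
Suppose that each vertex of a finite hypergraph ranks its incident edges in a linear order. Then there are non-negative edge weights, of total at most $1$ at each vertex, with the following property. Every edge $e$ has a vertex at which $e$ and the edges preferred to $e$ have total weight $1$.
\end{theorem}

Parallel edges are allowed here, since each edge can be given a private extra vertex.

Take the strands as vertices. For two strands of different groups and a common node $v\ne\rho$, create an edge, called a \emph{meeting at $v$}. Also give each strand a singleton edge, located at $\rho$. A strand prefers edges located earlier on it, with ties broken arbitrarily. Apply Theorem~\ref{thm:af}. The singleton edges force every strand to have total weight exactly $1$.

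Each strand \emph{stops} at the last node where it has positive weight. Let $Z_a$ be the set of nodes that lie strictly before the stop on some strand of $a$. This set is connected and contains the pendant node. The sets $Z_a$ are pairwise disjoint. Indeed, a common node of two of them would give a meeting after which both strands still have positive weight, contrary to Theorem~\ref{thm:af}.

Let $m(a,v)$ be the weight of the edges located at $v$ that contain a strand of $a$, so that $\sum_vm(a,v)=D'$. Say that $a$ \emph{visits} $v\ne\rho$ if $m(a,v)>0$. In that case $v$ is in $Z_a$ or adjacent to it. A node with at least $10$ visitors is a \emph{hub}, and the other nodes are \emph{ordinary}. Let $m\{a,q\}$ be the weight of the meetings between strands of $a$ and $q$ at ordinary nodes. Call $a$ and $q$ \emph{partners} if it is positive.

\begin{lemma}\label{lem:sparse}
There are at most $\beta\nu$ visits to hubs and at most $\beta\nu$ pairs of partners.
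\end{lemma}
\begin{proof}
Sample each group independently with probability $1/2$. Call a node \emph{free} if it lies in no sampled set $Z_a$.

A hub $v$ with $g$ visitors is free with probability at least $1/2$. This event is independent of the sampling of the at least $g-1$ visitors whose sets avoid $v$. Apply Lemma~\ref{lem:euler} to the sampled sets and the free hubs. The expected contribution of $v$ is at least $\frac12(\frac{g-1}2-2)\ge g/8$, and the total is at most $2\nu$. So there are at most $16\nu$ visits to hubs.

For partners $a,q$, fix an ordinary node $v$ that both visit. With probability at least $2^{-10}$, both are sampled, while no other visitor of $v$ and no other group whose set contains $v$ is sampled. Then $Z_a$ and $Z_q$ are adjacent, or are joined through the free node $v$, which serves no other such pair. The pairs for which this happens are the edges of a simple planar minor on at most $\nu$ vertices. There are at most $3\nu$ of them, and taking expectations gives the bound.
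\end{proof}

Put $\mu=2\tau_0$ and split the total weight as
\[
\nu D'=\sum_am(a,\rho)+2\sum_{\{a,q\}}m\{a,q\}+\sum_a\sum_{v\text{ hub}}m(a,v).
\]
Call one of these quantities \emph{thick} if it is at least $\mu$. By Lemma~\ref{lem:sparse}, those that are not thick contribute at most $(1+3\beta)\mu\nu$. Every meeting involves two groups. So if a hub has just one thick quantity, that quantity is at most the sum of the others at the hub. Such quantities contribute at most $\beta\mu\nu$ in total.

Call the remaining thick quantities \emph{good}. Since $(1+4\beta)\mu\le D'/2$, they contribute at least $\nu D'/2$. Each group accounts for only $D'$, so at least $\nu/2$ groups take part in a good quantity.

We turn the good quantities into spiders, ignoring the pendant nodes. The strand prefixes ending at $v$, weighted by the edges located at $v$, form a flow of value $m(a,v)$ in $H_a[Z_a\cup\{v\}]$. So if $m(a,v)$ is thick, then $Z_a\cup\{v\}$ is a leg to $v$. A thick $m(a,\rho)$ thus gives a spider centered at $\rho$, and a hub with at least two thick quantities gives a spider centered at the hub. The next lemma handles partners.

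\begin{lemma}\label{lem:partners}
Suppose that $m\{a,q\}\ge\mu$. Let $F$ consist of $a$, $q$, $Z_a$, $Z_q$ and the ordinary nodes visited by both groups. Then $F$ is a leg from $a$ to $q$ or a leg from $q$ to $a$.
\end{lemma}
\begin{proof}
Suppose not, and let $X'=X\cup F$. By Lemma~\ref{lem:leg}, with respect to $X'$ a member $s$ of group $a$ has a $\tau'$-critical set $S\not\ni q$. Likewise a member $s'$ of group $q$ has a $\tau'$-critical set $S'\not\ni a$.

We claim that $S'$ contains no member $u$ of group $a$. Otherwise let $C\ni u$ be a minimum $u$--$\rho$ cut in $G[X]$. Since $u$ was not discarded, $d_X(C)<\ell_u+\delta$. The set $C\cap S'$ contains $u$ and avoids $a$, so it is not $\tau$-critical for $u$, by Lemma~\ref{lem:prefix}. Submodularity gives
\[
d_X(S')\ge d_X(C\cap S')+d_X(C\cup S')-d_X(C)>(\ell_u+\tau)+\ell_{s'}-(\ell_u+\delta)=\ell_{s'}+\tau'.
\]
This contradicts the choice of $S'$. Symmetrically, $S$ contains no member of group $q$.

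Let $A=S\setminus S'$ and $A'=S'\setminus S$. By the claim and Lemma~\ref{lem:prefix}, we have $a\in A$, $q\in A'$, $b_a(A)\ge\ell_s$ and $b_q(A')\ge\ell_{s'}$. Posimodularity gives
\[
\big(d_{X'}(A)-b_a(A)\big)+\big(d_{X'}(A')-b_q(A')\big)<2\tau'\le\mu.
\]
The left side is the capacity leaving $A$ in $H_a[X']$ plus the capacity leaving $A'$ in $H_q[X']$.

Now consider a meeting counted in $m\{a,q\}$. Its node lies outside one of the disjoint sets $A,A'$. So one of its two strand prefixes leaves the set containing its anchor. These prefixes lie in $X'$. Weighted by their meetings they respect the capacities, since each strand has total weight $1$. The left side is therefore at least $m\{a,q\}\ge\mu$, a contradiction.
\end{proof}

Together with the trivial leg at the other anchor, Lemma~\ref{lem:partners} gives a two-legged spider for each thick pair.

The spiders constructed have at least $\nu/2$ legs in total. Each group takes part in at most $D'/\mu=O(1)$ thick quantities, so each $Z_a$ is paid for $O(1)$ times. In addition, each ordinary node is paid for by at most $\binom92$ pairs, and each hub is paid for once as a center. The sets $Z_a$ are disjoint and all these nodes lie in $X\cup O$, so the total cost is $O(\OPT)$. Some spider therefore costs $O(\OPT/\nu)$ per leg. \qed

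\section{Concluding Remarks}\label{sec:end}

In minor-closed families, node weights cost only a constant factor for standard element-connectivity, whatever the requirements. We do not know whether the constant $1/4$ in Theorem~\ref{thm:quarter} is best possible.

The main remaining question is whether node-weighted EC-SNDP has a constant ratio in planar graphs. Even a ratio of $o(k)$ for arbitrary pairs is open. Our argument uses the common root to give each group a single residual digraph and to compare the cuts of different groups. It would also be interesting to remove the factor $\log^2n$ from Theorem~\ref{thm:rooted}, and to find a substitute for Lemma~\ref{lem:interval} in minor-closed families.

\begin{thebibliography}{99}
\bibitem{AF} R.~Aharoni and T.~Fleiner. On a lemma of Scarf. \emph{J. Combin. Theory Ser. B}, 87:72--80, 2003.
\bibitem{BKN} N.~Bansal, R.~Khandekar, and V.~Nagarajan. Additive guarantees for degree-bounded directed network design. \emph{SIAM J. Comput.}, 39(4), 2009.
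\bibitem{BY} P.~Berman and G.~Yaroslavtsev. Primal-dual approximation algorithms for node-weighted network design in planar graphs. In \emph{APPROX}, pages 50--60, 2012.
\bibitem{Charikar} M.~Charikar, C.~Chekuri, T.~Cheung, Z.~Dai, A.~Goel, S.~Guha, and M.~Li. Approximation algorithms for directed Steiner problems. \emph{J. Algorithms}, 33(1):73--91, 1999.
\bibitem{CEV} C.~Chekuri, A.~Ene, and A.~Vakilian. Node-weighted network design in planar and minor-closed families of graphs. \emph{ACM Trans. Algorithms}, 17(2), 2021. arXiv:1910.07616.
\bibitem{CR} C.~Chekuri and T.~Rukkanchanunt. A note on the survivable network design problem. arXiv:1608.02515, 2016.
\bibitem{CVV} J.~Cheriyan, S.~Vempala, and A.~Vetta. Network design via iterative rounding of setpair relaxations. \emph{Combinatorica}, 26(3):255--275, 2006.
\bibitem{CK} J.~Chuzhoy and S.~Khanna. An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design. \emph{Theory of Computing}, 8:401--413, 2012.
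\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, and P.~N. Klein. Node-weighted Steiner tree and group Steiner tree in planar graphs. \emph{ACM Trans. Algorithms}, 10(3):13, 2014.
\bibitem{FJW} L.~Fleischer, K.~Jain, and D.~P. Williamson. Iterative rounding 2-approximation algorithms for minimum-cost vertex connectivity problems. \emph{J. Comput. System Sci.}, 72(5):838--867, 2006.
\bibitem{Jain} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21(1):39--60, 2001.
\bibitem{JMVW} K.~Jain, I.~Mandoiu, V.~V. Vazirani, and D.~P. Williamson. A primal-dual schema based approximation algorithm for the element connectivity problem. \emph{J. Algorithms}, 45(1):1--15, 2002.
\bibitem{KR} P.~N. Klein and R.~Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. \emph{J. Algorithms}, 19(1):104--115, 1995.
\bibitem{Kos} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica}, 4(4):307--316, 1984.
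\bibitem{Mold} C.~Moldenhauer. Primal-dual approximation algorithms for node-weighted Steiner forest on planar graphs. \emph{Inform. and Comput.}, 222:293--306, 2013.
\bibitem{NRS} V.~Nagarajan, R.~Ravi, and M.~Singh. Simpler analysis of LP extreme points for traveling salesman and survivable network design problems. \emph{Oper. Res. Lett.}, 38(3), 2010.
\bibitem{Nutov} Z.~Nutov. Approximating Steiner networks with node-weights. \emph{SIAM J. Comput.}, 39(7):3001--3022, 2010.
\bibitem{ZNI} L.~Zhao, H.~Nagamochi, and T.~Ibaraki. A note on approximating the survivable network design problem in hypergraphs. \emph{IEICE Trans. Inf. Syst.}, 2002.
\end{thebibliography}
\end{document}
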